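\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\avg{\frac1{|L|}\int_L}
\DeclareMathOperator\essinf{ess\,inf}
\DeclareMathOperator\supp{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Nonlinear damping and subcritical sources]
{On the wave equation with nonlinear damping and any Sobolev subcritical source, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_{tt}-\Delta u+|u_t|^{m-2}u_t=f_0(u)$ in $\R^N$, $N\ge3$, with compactly supported data of finite energy and a source or sink of order $|u|^{p-1}$. We prove that weak solutions exist, and that all of them satisfy the energy identity, for every $m>1$ and every $p<2N/(N-2)$. This removes the condition linking $p$ to $m$ in the known existence theorems in general dimension.

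When $m\le2+2/N$ we show that all weak solutions satisfy the Strichartz estimates of free waves, with an arbitrarily small loss of derivatives. Hadamard well--posedness follows for these $m$ when $p<2+2/(N-3)$, which is the whole subcritical range if $N=4$. The main tool is the recently proved local smoothing theorem. The results extend to bounded domains with hyperbolic dynamical boundary conditions, when the source has the classical growth near the boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the Cauchy problem
\begin{equation}\label{C}
\begin{cases}
u_{tt}-\Delta u+|u_t|^{m-2}u_t=f_0(u)&\text{in }(0,\infty)\times\R^N,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\R^N,
\end{cases}
\end{equation}
and the initial--boundary value problem
\begin{equation}\label{D}
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u)&\text{in }(0,\infty)\times\Omega,\\
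u=0&\text{on }(0,\infty)\times\Gamma_0,\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u)&\text{on }(0,\infty)\times\Gamma_1,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\overline\Omega.
\end{cases}
\end{equation}
Here $N\ge3$ and $\Omega\subset\R^N$ is a bounded open set of class $C^1$. Its boundary $\Gamma$ is the disjoint union of $\Gamma_0$ and of a relatively open, possibly empty, set $\Gamma_1$, and $\overline{\Gamma_0}\cap\overline{\Gamma_1}$ has zero surface measure. Conditions of this type describe a boundary with its own mass and tension; see \cite{Gold,V1}. We write $r=2N/(N-2)$ and $r_\Gamma$ for the Sobolev exponents of $H^1(\Omega)$ and $H^1(\Gamma)$, with $r_\Gamma=\infty$ if $N=3$.

Let the source be of order $|u|^{p-1}$. When $p\le1+r/2$ it is locally Lipschitz from $H^1$ to $L^2$, and the problem is well posed for all $m>1$. This goes back to Georgiev and Todorova \cite{GT}. For \eqref{D} it is the main result of Vitillaro \cite{V1}, whose Remark 1.1 points out how restrictive the bound is for $N=3$, and still more for $N=4$.

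Larger sources were treated by Serrin, Todorova and Vitillaro \cite{STV} and by Radu \cite{Radu} for the Cauchy problem. See also \cite{BL,BR,Guo} for dimension three, and \cite{V2} for \eqref{D}. In the subcritical range these works rest on the condition
\begin{equation}\label{old}
p\le1+r/\overline m',\qquad\overline m=\max\{2,m\},
\end{equation}
or on a stronger one. It makes $f_0(u)u_t$ integrable by the Sobolev inequality. In dimension three, Liu, Meng and Zhang \cite{LMZ1} went further by means of space--time estimates; see also \cite{LMZ2}.

Condition \eqref{old} covers the whole range $p<r$ only if $m\ge r$. For $N\ge4$ and $2<m<r$, as far as we know, even the existence of a weak solution for all $p<r$ was open. This is so also for the sink $f_0(u)=-|u|^{p-2}u$, although each of the two nonlinearities alone is classical \cite{GV,LS}.

The reason is that the two classical methods do not combine. To pass to the limit in the damping term by monotonicity one needs the energy identity. For $p$ close to $r$, the identity is usually derived from Strichartz estimates. But the damping term is only known to be in $L^{m'}$, and for $m$ slightly above $2$ a general forcing in that space costs $(N+1)(m-2)/(4m)$ derivatives.

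The aim of the paper is to show that the damping does not cause this loss, and to solve the existence problem in the whole subcritical range.

We say that a Carath\'eodory function $h(x,u)$ \emph{has growth} $\rho\in[2,\infty)$ if $h(\cdot,0)$ is bounded and
\[
|h(x,u)-h(x,v)|\le C(1+|u|^{\rho-2}+|v|^{\rho-2})|u-v|.
\]
For \eqref{C} we assume
\begin{equation}\label{H}
m>1,\qquad f_0(0)=0,\qquad f_0\text{ has growth }p<r.
\end{equation}
No sign condition is imposed on $f_0$. We set $\mathfrak F_0(u)=\int_0^uf_0$.

A \emph{weak solution} of \eqref{C} in $[0,T]$ is a distributional solution
\[
u\in L^\infty(0,T;H^1(\R^N))\cap W^{1,\infty}(0,T;L^2(\R^N)),\qquad u_t\in L^m((0,T)\times\R^N),
\]
which is supported in some cone $\{|x|\le R_0+t\}$. Then $(u,u_t)$ is weakly continuous in $H^1\times L^2$, so the initial conditions make sense. Solutions in $[0,T)$ and maximal solutions are defined as usual.

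\begin{thm}[\bf Existence and energy identity]\label{T1}
Let \eqref{H} hold. Then:
\begin{enumerate}
\item[(i)] for all compactly supported $(u_0,u_1)\in H^1(\R^N)\times L^2(\R^N)$, problem \eqref{C} has a maximal weak solution in some interval $[0,T_{\max})$;
\item[(ii)] for every weak solution, $(u,u_t)$ is continuous in $H^1\times L^2$ and
\[
\Big[\int_{\R^N}\tfrac12u_t^2+\tfrac12|\nabla u|^2-\mathfrak F_0(u)\Big]_s^t+\int_s^t\!\int_{\R^N}|u_t|^m=0\qquad\text{for all }s\le t;
\]
\item[(iii)] if $u$ is maximal and $T_{\max}<\infty$, then $\|u(t)\|_{H^1}+\|u_t(t)\|_2\to\infty$ as $t\to T_{\max}^-$.
\end{enumerate}
\end{thm}

In particular, if $f_0(u)u\le0$, all maximal solutions are global.

We call a pair $(a,b)\in[2,\infty)^2$ \emph{admissible} if $2/a+(N-1)/b\le(N-1)/2$, and we set
\[
\kappa(a,b)=\frac N2-\frac Nb-\frac1a,\qquad m_*=2+\frac2N.
\]
The exponent $m_*$ is the one for which the damping term respects the scaling that preserves the free energy. The symbol $W^{s,b}$ denotes Bessel potential spaces.

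\begin{thm}[\bf Strichartz estimates]\label{T2}
Let \eqref{H} hold and $m\le m_*$. Then every weak solution in $[0,T]$ satisfies
\[
u\in L^a(0,T;W^{s,b}(\R^N)),\qquad u_t\in L^a(0,T;W^{s-1,b}(\R^N))
\]
for all admissible $(a,b)$ and all $s<1-\kappa(a,b)$. For fixed $T$ and $R_0$ these norms are bounded in terms of $\sup_{[0,T]}(\|u\|_{H^1}+\|u_t\|_2)$.
\end{thm}

For free waves the same holds with $s=1-\kappa(a,b)$.

\begin{thm}[\bf Hadamard well--posedness]\label{T3}
Let \eqref{H} hold and $m\le m_*$. If $N\ge5$, suppose also that $p<2+2/(N-3)$. Then weak solutions are unique. Moreover, for fixed $T$ and $R_0$, any two weak solutions with energy norms at most $R$ in $[0,T]$ satisfy
\[
\sup_{[0,T]}\|(u-v,u_t-v_t)\|_{H^1\times L^2}\le C(R)\,\|(u-v,u_t-v_t)(0)\|_{H^1\times L^2}.
\]
\end{thm}

For problem \eqref{D} we make the following assumptions.
\begin{enumerate}
\item[(I)] $P$ and $Q$ are Carath\'eodory functions, nondecreasing in the second variable. There are $m,\mu>1$, $c>0$ and nonnegative $\alpha\in L^\infty(\Omega)$, $\beta\in L^\infty(\Gamma_1)$ such that
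\begin{align*}
|P(x,v)|&\le c\alpha(x)(1+|v|^{m-1}),&P(x,v)v&\ge c^{-1}\alpha(x)|v|^m,\\
|Q(x,v)|&\le c\beta(x)(1+|v|^{\mu-1}),&Q(x,v)v&\ge c^{-1}\beta(x)|v|^\mu.
\end{align*}
\item[(II)] $f(x,u)=\gamma(x)f_0(u)+f_1(x,u)$, where $f_0$ has growth $p<r$ and $f_1$ has growth $1+r/2$. The function $g$ has growth $q\le1+r_\Gamma/2$.
\item[(III)] One of the following holds:
\begin{enumerate}
\item[(a)] $\gamma$ is Lipschitz with compact support in $\Omega$ and, if $m>2$, $\alpha$ has positive essential infimum in a neighborhood of $\supp\gamma$;
\item[(b)] $\Gamma_1=\emptyset$, $m\ge m_*$, $\gamma\in L^\infty(\Omega)$ and $\essinf_\Omega\alpha>0$.
\end{enumerate}
\end{enumerate}
The case $\gamma\equiv0$ is the setting of \cite{V1}. The space $H^1\times H^0$ and the weak solutions of \eqref{D} are recalled in Section \ref{S2}.

\begin{thm}[\bf Bounded domains]\label{T4}
Let (I--III) hold. Then the conclusions of Theorem \ref{T1} hold for \eqref{D} and all data in $H^1\times H^0$, with the energy identity \eqref{EI}.

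Suppose that (III)(a) holds and $m\le m_*$. Then the conclusion of Theorem \ref{T2} holds for $\chi u$, for any $\chi\in C_c^\infty(\Omega)$ supported close enough to $\supp\gamma$. If also $p<2+2/(N-3)$ when $N\ge5$, the conclusion of Theorem \ref{T3} holds in $H^1\times H^0$.
\end{thm}

\begin{rem}
We do not treat $p=r$. We do not prove uniqueness for $m>m_*$, nor for $N\ge5$ and $p\ge2+2/(N-3)$. When $m<m_*$ we do not allow the large part of the source to reach the boundary.
\end{rem}

The main difficulty is the range $2<m<m_*$. There we use that the velocity belongs to $L^m$, the dual of the space containing the damping term. We compare the solution, in the energy norm, with the free wave that has the same state at a time $s$. The error is the pairing of the damping term with the difference of the two velocities. A free wave does not preserve $L^m$. However, on average in time it almost does, and this is exactly the content of Sogge's local smoothing conjecture \cite{Sogge}.

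That conjecture was proved in all dimensions in October 2026, in the preprint \cite{OA}; see \cite{Wang} for an exposition. We use it as a black box, and only for $2<m\le m_*$.

The other ingredients adapt known ideas. The passage from time regularity to Strichartz bounds follows the transference principle for functions of bounded $p$--variation \cite{KT}. Frequency dependent subdivisions of time are used in \cite{Tat}. Regularity of all weak solutions in the undamped case is due to Ginibre and Velo \cite{GV}. For $m\ge m_*$ we use an elementary multiplier of Moser type. It gives space--time bounds of the kind obtained for $N=3$ in \cite{LMZ1}, and we claim no novelty for that idea.

Section \ref{S2} contains the background material. The linear estimate is proved in Section \ref{S3} and applied to the nonlinear equation in Section \ref{S4}. Section \ref{S5} establishes the energy identity, and Section \ref{S6} completes the proofs.

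\section{Background and preliminary results}\label{S2}

\subsection{Notation}
A prime on an exponent denotes the H\"older conjugate. We write $L^aL^b$ for $L^a_tL^b_x$, and $\|\cdot\|_{L^a}$ for a space--time norm; $\|\cdot\|_b$ is a norm in the space variable. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. The constants implied by $\lesssim$ may depend on $\eps$ and $T$. Since we may increase $p$, we always assume $1+r/2\le p<r$.

\subsection{Functional setting and weak solutions}
We use the framework of \cite{V1}. Let $H^0=L^2(\Omega)\times L^2(\Gamma_1)$. Let $H^1$ be the space of the $u\in H^1(\Omega)$ whose trace lies in $H^1(\Gamma)$ and vanishes on $\Gamma_0$. Set
\[
\langle Au,v\rangle=\int_\Omega\nabla u\cdot\nabla v+\int_{\Gamma_1}(\nabla_\Gamma u,\nabla_\Gamma v)_\Gamma,\qquad\|u\|_{H^1}^2=\langle Au,u\rangle+\|u\|_{H^0}^2.
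\]
With $\overline\mu=\max\{2,\mu\}$, define
\begin{gather*}
W_1=\{v\in L^2(\Omega):\alpha|v|^{\overline m}\in L^1\},\qquad W_2=\{v\in L^2(\Gamma_1):\beta|v|^{\overline\mu}\in L^1\},\\
X=H^1\cap(W_1\times W_2),\qquad Z=L^{\overline m}(0,T;W_1)\times L^{\overline\mu}(0,T;W_2).
\end{gather*}
These spaces are reflexive, and $X$ is dense in $H^1$, $H^0$ and $W_1\times W_2$. The operator $B(v)=(P(\cdot,v),Q(\cdot,v))$ is bounded, continuous and monotone from $Z$ to $Z'$. See \cite[Lemmas 2.1 and 3.1]{V1}.

Let $F(u)=(f(\cdot,u),g(\cdot,u))$, which maps $H^1$ into $(H^1)'$. Let $J$ be its potential, with $J(0)=0$, and set
\[
e(u)=\tfrac12\|u'\|_{H^0}^2+\tfrac12\langle Au,u\rangle.
\]
Given $\Lambda\in Z'$, we consider
\begin{equation}\label{gen}
\begin{gathered}
u\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^0),\qquad u'\in Z,\\
u''+Au+\Lambda=F(u)\quad\text{in }L^1(0,T;X').
\end{gathered}
\end{equation}
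Then $(u,u')$ is weakly continuous in $H^1\times H^0$. By interpolation, $u$ is continuous in $L^p(\Omega)\times L^q(\Gamma_1)$.

A \emph{weak solution} of \eqref{D} is a solution of \eqref{gen} with $\Lambda=B(u')$. Its energy identity is
\begin{equation}\label{EI}
\big[e(u)-J(u)\big]_s^t+\int_s^t\langle B(u'),u'\rangle=0.
\end{equation}
When $f$ has growth $1+r/2$, \cite[Theorem 3.1]{V1} gives a unique maximal weak solution. It is continuous in $H^1\times H^0$, satisfies \eqref{EI}, and its norm blows up if $T_{\max}<\infty$.

We now localize \eqref{gen}. In case (III)(a), choose an open set $O$ with $\supp\gamma\subset O\subset\Omega$, on which $\alpha$ is bounded below if $m>2$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on $\supp\gamma$. In case (III)(b), take $O=\Omega$ and $\chi=1$.

The interior component $\Lambda_\Omega$ of $\Lambda$ belongs to $L^{\overline m'}((0,T)\times\Omega)$, because $L^{\overline m}(\Omega)\hookrightarrow W_1$. Hence $w=\chi u$ satisfies
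\begin{equation}\label{loc}
\begin{gathered}
w\in L^\infty(0,T;H^1_0(O)),\qquad w_t\in L^\infty L^2\cap L^{\overline m},\\
w_{tt}-\Delta w=\gamma f_0(w)+G,\qquad G\in L^{\overline m'}((0,T)\times O),
\end{gathered}
\end{equation}
where $G=\chi(f_1(\cdot,u)-\Lambda_\Omega)-2\nabla\chi\cdot\nabla u-u\Delta\chi$. In case (a), $w$ and $G$ vanish outside $\supp\chi$, and the equation holds in $(0,T)\times\R^N$.

\subsection{The free wave group}
Let $|D|=\sqrt{-\Delta}$ and $U(t)=e^{it|D|}$ on $\R^N$. A function \emph{has frequency} $\lambda\ge1$ if its spatial Fourier transform is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$.

For such a function $\varphi$, an admissible pair $(a,b)$ and an interval $L$, the Strichartz estimates \cite{KeelTao} and Bernstein's inequality give
\begin{equation}\label{free}
\|U(t)\varphi\|_{L^a(L;L^b)}\lesssim\lambda^{\kappa(a,b)}\min\{1,(\lambda|L|)^{1/a}\}\,\|\varphi\|_2.
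\end{equation}
We write
\[
\kappa_\ell=\frac N2-\frac{N+1}\ell,\qquad\ell_0=\frac{2(N+1)}{N-1}.
\]
The pair $(\ell,\ell)$ is admissible if and only if $\ell\ge\ell_0$, and then $\kappa(\ell,\ell)=\kappa_\ell$. Note that $\kappa_{\ell_0}=1/2$, and that $\kappa_m\le0$ if and only if $m\le m_*$.

\begin{thm}[Local smoothing \cite{OA}; see {\cite[Theorem 1.1]{Wang}}]\label{LS}
If $2\le m\le2N/(N-1)$ and $\eps>0$, then
\[
\|U(t)\varphi\|_{L^m((1,2)\times\R^N)}\le C\|\varphi\|_{W^{\eps,m}(\R^N)}.
\]
\end{thm}

Since $m_*<2N/(N-1)$, this applies to all $m\in[2,m_*]$.

\begin{lem}\label{avLS}
Let $2\le m\le m_*$, let $\varphi$ have frequency $\lambda$, and let $0<h\le T$. Then
\[
\int_{-h}^h\|U(s)\varphi\|_m^m\,ds\lesssim\lambda^\eps h\,\|\varphi\|_m^m.
\]
\end{lem}

\begin{proof}
For $|s|\le1/\lambda$, the operator $U(s)$ acts on $\varphi$ by convolution with a kernel bounded in $L^1$. For $1/\lambda\le\varrho\le T$, apply Theorem \ref{LS} to $\varphi(\varrho\,\cdot)$, which has frequency $\varrho\lambda$. This gives
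\[
\int_\varrho^{2\varrho}\|U(s)\varphi\|_m^m\,ds\lesssim\varrho\,(\varrho\lambda)^\eps\|\varphi\|_m^m.
\]
We sum over dyadic $\varrho\le h$. Negative times follow by complex conjugation.
\end{proof}

\section{The linear estimate}\label{S3}

The next result says that a forcing in $L^{m'}$ costs almost no derivatives, provided the velocity is in $L^m$.

\begin{prop}\label{lin}
Let $2\le m\le m_*$ and $\ell\ge\ell_0$. Let $I$ be a compact interval with $|I|\le T$. Let $w,F_1,F_2$ be real functions of frequency $\lambda$ such that
\[
w_{tt}-\Delta w=F_1+F_2\qquad\text{in }I\times\R^N.
\]
Set $z=w_t+i|D|w$ and, with all norms taken over $I$,
\[
M=\|z\|_{L^\infty L^2}+\|w_t\|_{L^m}+\|F_1\|_{L^{m'}}+\lambda^{\kappa_\ell}\|F_2\|_{L^{\ell'}}.
\]
Then, for every admissible $(a,b)$,
\[
\|z\|_{L^a(I;L^b)}\lesssim\lambda^{\kappa(a,b)+\eps}M,
\]
with a constant independent of $\lambda$ and $I$.
\end{prop}

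\begin{proof}
We may assume $M<\infty$. If $|I|\le2/\lambda$, the claim follows from Bernstein's inequality. So let $|I|>2/\lambda$.

Put $F=F_1+F_2$, which is in $L^1L^2$ by Bernstein's inequality. We have $z_t=i|D|z+F$. Thus $c(t)=U(-t)z(t)$ is absolutely continuous in $L^2$, with $c'=U(-t)F$.

\smallskip
\noindent{\bf Step 1: $\|z\|_{L^m}\lesssim M$.}
We only have to estimate $|D|w$. Let $h=1/\lambda$ and let $t$ be in the left half of $I$. Integrating the equation over $(t,t+h)$ gives
\[
-h\Delta w(t)=w_t(t)-w_t(t+h)+\Delta\int_t^{t+h}(w(\tau)-w(t))\,d\tau+\int_t^{t+h}F.
\]
Now $\||D|w(t)\|_m\lesssim\|h\Delta w(t)\|_m$. The third term on the right has $L^m_x$ norm at most $C\lambda\int_t^{t+h}\|w_t\|_m$. So the first three terms have space--time $L^m$ norm at most $C\|w_t\|_{L^m}$.

For $1\le k\le m$, Young's inequality in $t$ and Bernstein's inequality in $x$ give
\[
\Big\|\int_t^{t+h}F_i\Big\|_{L^m}\lesssim\lambda^{-1+(N+1)(1/k-1/m)}\|F_i\|_{L^k}.
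\]
The exponent equals $2\kappa_m\le0$ for $k=m'$, and $\kappa_\ell+\kappa_m\le\kappa_\ell$ for $k=\ell'$. Hence the last term is also $O(M)$. On the right half of $I$ we argue in the same way with $(t-h,t)$.

\smallskip
\noindent{\bf Step 2: dyadic approximation by free waves.}
Let $\mathcal D_j$ be the partition of $I$ into $2^j$ equal intervals. For an interval $L$, let $c_L$ be the mean of $c$ over $L$. Define $z_j(t)=U(t)c_L$ for $t\in L\in\mathcal D_j$, and
\[
S_j^2=\sum_{L\in\mathcal D_j}\avg\|c(t)-c_L\|_2^2\,dt,\qquad S=\sup_{j\ge0}S_j.
\]
Then $S\le\|c'\|_{L^1L^2}<\infty$. We claim that, for all $j\ge0$ and all admissible $(a,b)$,
\begin{equation}\label{mart}
\|z-z_j\|_{L^aL^b}\lesssim\lambda^{\kappa(a,b)}\log(2+\lambda)\,S.
\end{equation}

For $L\in\mathcal D_{k+1}$, let $\widehat L\in\mathcal D_k$ be its parent. On $L$ we have $z_{k+1}-z_k=U(t)(c_L-c_{\widehat L})$. By Jensen's inequality,
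\[
\sum_{L\in\mathcal D_{k+1}}\|c_L-c_{\widehat L}\|_2^2\le2S_k^2.
\]
We apply \eqref{free} on each $L$ and use $a\ge2$. This gives
\[
\|z_{k+1}-z_k\|_{L^aL^b}\lesssim\lambda^{\kappa(a,b)}\min\{1,(\lambda T2^{-k})^{1/a}\}\,S.
\]
Since $z_k\to z$ uniformly in $L^2$, summing over $k\ge j$ proves \eqref{mart}.

\smallskip
\noindent{\bf Step 3: $S\lesssim\lambda^\eps M$.}
For $s,t\in I$ we have
\[
\|c(t)-c(s)\|_2^2=2\operatorname{Re}\int_s^t\big\langle F(\tau),\,z(\tau)-U(\tau-s)z(s)\big\rangle\,d\tau.
\]
The mean of $\|c-c_L\|_2^2$ over $L$ is half the mean of $\|c(t)-c(s)\|_2^2$ over $L\times L$. Therefore $S_j^2\le A_1+A_2$, where
\[
A_i=\sum_{L\in\mathcal D_j}\avg\int_L\big|\big\langle F_i(\tau),\,z(\tau)-U(\tau-s)z(s)\big\rangle\big|\,d\tau\,ds.
\]

By Lemma \ref{avLS} with $h=|L|$,
\[
\sum_{L\in\mathcal D_j}\avg\int_L\|U(\tau-s)z(s)\|_m^m\,d\tau\,ds\lesssim\lambda^\eps\int_I\|z(s)\|_m^m\,ds.
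\]
H\"older's inequality and Step 1 then give
\[
A_1\lesssim\lambda^\eps\|F_1\|_{L^{m'}}\|z\|_{L^m}\lesssim\lambda^\eps M^2.
\]

To estimate $A_2$ we write, for $s,\tau\in L$,
\[
z(\tau)-U(\tau-s)z(s)=(z-z_j)(\tau)+U(\tau)(c_L-c(s)).
\]
By \eqref{mart} with $a=b=\ell$, the first term contributes at most $C\log(2+\lambda)MS$. By \eqref{free}, the second contributes at most a constant times
\[
\lambda^{\kappa_\ell}\sum_L\|F_2\|_{L^{\ell'}(L\times\R^N)}\avg\|c_L-c(s)\|_2\,ds
\le\lambda^{\kappa_\ell}\Big(\sum_L\|F_2\|^2_{L^{\ell'}(L\times\R^N)}\Big)^{1/2}S_j.
\]
Since $\ell'\le2$, this is at most $MS$.

Taking the supremum over $j$ we obtain
\[
S^2\lesssim\lambda^\eps M^2+\log(2+\lambda)MS.
\]
As $S$ is finite, $S\lesssim\lambda^\eps M$.

Finally, $z_0$ is a free wave with $L^2$ norm at most $M$. The proposition follows from \eqref{free} and \eqref{mart} with $j=0$.
\end{proof}

\section{Space--time estimates}\label{S4}

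In this section $w$ satisfies \eqref{loc}, and we write $m$ in place of $\overline m$. Thus $m\ge2$. We set $\phi=\gamma f_0(w)$. Constants may depend on a bound $R$ for the norms of $w$, $w_t$ and $G$ in \eqref{loc}, but not otherwise on the solution.

\subsection{Weak damping}
Here we assume (III)(a) and $2\le m\le m_*$. Let $\Pi_\lambda$, $\lambda=1,2,4,\dots$, be the usual Littlewood--Paley projections in $x$, and set
\[
w_\lambda=\Pi_\lambda w,\qquad z_\lambda=\partial_tw_\lambda+i|D|w_\lambda.
\]
The remaining low frequency part of $w$ and its first derivatives are bounded in $L^\infty L^b$ for all $b\ge2$. We shall not mention it again.

\begin{prop}\label{boot}
For all admissible $(a,b)$ we have $\|z_\lambda\|_{L^aL^b}\lesssim\lambda^{\kappa(a,b)+\eps}$.
\end{prop}

\begin{proof}
Let $\Theta$ be the set of $\vartheta\ge0$ such that
\begin{equation}\label{loss}
\|z_\lambda\|_{L^aL^b}\lesssim\lambda^{\kappa(a,b)+\vartheta/a+\eps}
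\end{equation}
holds for all admissible $(a,b)$ and all $\eps>0$, uniformly over the solutions with bound $R$. By Bernstein's inequality $1\in\Theta$. Because $\eps$ is arbitrary, $\Theta$ has a least element $\vartheta\in[0,1]$. We suppose that $\vartheta>0$ and find a smaller one.

Set
\[
n=N+1-\vartheta,\qquad\sigma(b)=\frac nb-\frac{N-2}2.
\]
For $b\ge\ell_0$, \eqref{loss} gives
\begin{equation}\label{diag}
\|w_\lambda\|_{L^b}\lesssim\lambda^{-\sigma(b)+\eps}.
\end{equation}
Since $w$ has bounded support and $\ell_0<r\le2n/(N-2)$, it follows that
\begin{equation}\label{int}
\|w\|_{L^b}\lesssim1\qquad\text{for all }b<\frac{2n}{N-2}.
\end{equation}

We have $n<N+1$ and $(p-2)(N-2)<4$. So we can choose $\ell$ such that
\begin{equation}\label{choice}
\max\Big\{\frac2{N+1},\,\frac{(p-2)(N-2)}{2n}\Big\}<1-\frac2\ell<\frac2n.
\end{equation}
The left inequality means that $\ell>\ell_0$ and that \eqref{int} applies to $b=(p-2)\ell/(\ell-2)$. The right one means that $\ell<2n/(n-2)$, and $2n/(n-2)\le2n/(N-2)$ because $n\ge N$. Hence $\sigma:=\sigma(\ell)$ satisfies $0<\sigma<1/2$, and $|w|^{p-2}$ is bounded in $L^{\ell/(\ell-2)}$.

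Let $\tau_y$ denote the translation by $y\in\R^N$. By \eqref{diag},
\[
\|\tau_yw-w\|_{L^\ell}\lesssim|y|^{\sigma-\eps}.
\]
The function $\gamma$ is Lipschitz with compact support, and $f_0$ has growth $p$. So H\"older's inequality gives
\[
\|\phi\|_{L^{\ell'}}\lesssim1,\qquad\|\tau_y\phi-\phi\|_{L^{\ell'}}\lesssim|y|^{\sigma-\eps}.
\]
The kernel of $\Pi_\lambda$ has mean zero. Therefore
\[
\mathcal N_\lambda:=\lambda^{\kappa_\ell}\|\Pi_\lambda\phi\|_{L^{\ell'}}\lesssim\lambda^{\kappa_\ell-\sigma+\eps}.
\]

Divide $[0,T]$ into at most $1+\mathcal N_\lambda^{\ell'}$ intervals $I$ such that
\[
\lambda^{\kappa_\ell}\|\Pi_\lambda\phi\|_{L^{\ell'}(I\times\R^N)}\le1.
\]
On each of them Proposition \ref{lin} applies to $w_\lambda$, with $F_1=\Pi_\lambda G$, $F_2=\Pi_\lambda\phi$ and $M\lesssim1$. Adding the $a$--th powers of the resulting bounds, we get
\[
\|z_\lambda\|_{L^aL^b}\lesssim(1+\mathcal N_\lambda^{\ell'})^{1/a}\lambda^{\kappa(a,b)+\eps}.
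\]
Thus $\Theta$ contains
\[
\vartheta'=\ell'(\kappa_\ell-\sigma)=\frac{(N-1)\ell-2(N+1)+\vartheta}{\ell-1},
\]
which is positive because $\ell>\ell_0$. But
\[
\vartheta-\vartheta'=\frac{2n-(n-2)\ell}{\ell-1}>0
\]
by \eqref{choice}. This contradicts the minimality of $\vartheta$.
\end{proof}

We write $\delta_hv(t)=v(t+h)-v(t)$. Norms of $\delta_hv$ are taken over $(0,T-h)$.

\begin{cor}\label{cor}
The following statements hold.
\begin{enumerate}
\item[(i)] $w$ is bounded in $L^aW^{s,b}$ and $w_t$ is bounded in $L^aW^{s-1,b}$, for all admissible $(a,b)$ and $s<1-\kappa(a,b)$.
\item[(ii)] There are $\ell>2$ and $\sigma\in(1/2,1)$ such that $|w|^{p-2}\in L^{\ell/(\ell-2)}$ and
\[
\|\delta_hw\|_{L^\ell}+\|\delta_h\phi\|_{L^{\ell'}}\lesssim h^\sigma.
\]
\item[(iii)] If $N\le4$, or if $p<2+2/(N-3)$, then $w$ is bounded in $L^{p-2}L^{N(p-2)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows by summing over $\lambda$.

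For (ii), note that \eqref{int} now holds with $n=N+1$. Since $\ell_0/(\ell_0-2)=(N+1)/2$ and $p-2<4/(N-2)$, we have $|w|^{p-2}\in L^{\ell/(\ell-2)}$ for some $\ell\in(2,\ell_0)$. Proposition \ref{boot} gives
\[
\|\delta_hw_\lambda\|_{L^{\ell_0}}\lesssim\min\{h\lambda,1\}\,\lambda^{-1/2+\eps},
\]
so that $\|\delta_hw\|_{L^{\ell_0}}\lesssim h^{1/2-\eps}$. Also $\|\delta_hw\|_{L^2}\lesssim h$. Interpolating, with $\eps$ small, we get the bound on $\delta_hw$ for some $\sigma>1/2$. The bound on $\delta_h\phi$ follows by H\"older's inequality.

For (iii), first let $N\ge4$. In both cases $p-2<2/(N-3)\le2$. Choose $b$ with
\[
\max\Big\{N(p-2),\frac{2(N-1)}{N-3}\Big\}<b<\frac{2N}{N-3}.
\]
Then $(2,b)$ is admissible and $\kappa(2,b)<1$. So $w$ is bounded in $L^2L^b$, which suffices. If $N=3$ we may assume $5\le p<6$. Then $(p-2,3(p-2))$ is admissible, with $\kappa=3/2-2/(p-2)<1$.
\end{proof}

\subsection{Strong damping}
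Here either case of (III) is allowed.

\begin{prop}\label{moser}
If $m\ge m_*$, then $\phi\in L^{m'}((0,T)\times O)$.
\end{prop}

\begin{proof}
We have $\phi\in L^\infty L^{r'}$, so the claim is clear if $m\ge r$. Let $m_*\le m<r$, and define $k$ and $d$ by
\[
k+1=\frac{r-1}{m-1},\qquad d=k+r=(r-1)m'.
\]
Since $p<r$, it suffices to prove that $w\in L^d$. The inequalities $m_*\le m<r$ give
\begin{equation}\label{exps}
k>0,\qquad2(k+1)\le r,\qquad\frac{km}{m-2}\le d.
\end{equation}

Write the right--hand side of \eqref{loc} as $Vw+\widetilde G$, where $\widetilde G=G+\gamma f_0(0)\in L^{m'}$ and $|V|\lesssim1+|w|^{p-2}$. Then $V\in L^\infty L^{r/(p-2)}$, and $r/(p-2)>N/2$. For $K>0$ set
\[
\omega=\min\{|w|,K\},\qquad\varphi=\omega^kw,\qquad y=\omega^{k/2}w,\qquad\mathcal Q=\iint\omega^k|w|^r<\infty.
\]
Both $\varphi$ and $y$ belong to $L^\infty H^1_0\cap W^{1,\infty}L^2$, and
\[
|\nabla y|^2\lesssim\omega^k|\nabla w|^2\le\nabla w\cdot\nabla\varphi,\qquad|\varphi_t|\lesssim\omega^k|w_t|,\qquad w\varphi=y^2.
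\]

The equation holds in $L^1(0,T;H^{-1}(O))$. After regularization in time we may therefore test it with $\zeta(t)\varphi$, where $\zeta\in C_c^\infty(0,T)$, $0\le\zeta\le1$ and $\int|\zeta'|\le2$. Letting $\zeta\to1$ we obtain, with constants independent of $K$,
\[
\iint|\nabla y|^2\lesssim\iint\omega^kw_t^2+\|w_t\|_{L^\infty L^2}\|\varphi\|_{L^\infty L^2}+\iint|V|y^2+\|\widetilde G\|_{L^{m'}}\|\varphi\|_{L^m}.
\]
We estimate the four terms in turn.
\begin{itemize}
\item By \eqref{exps} and $\omega^d\le\omega^k|w|^r$, the first is at most $C\|w_t\|_{L^m}^2\mathcal Q^{k/d}$.
\item The second is bounded, since $2(k+1)\le r$.
\item By the Sobolev inequality and interpolation, the third is at most $\eta\iint|\nabla y|^2+C_\eta\iint y^2$ for any $\eta>0$. The last integral is bounded, since $k+2\le r$.
\item Since $k(m-1)+m=r$, we have $|\varphi|^m\le\omega^k|w|^r$. So the fourth is at most $C\mathcal Q^{1/m}$.
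\end{itemize}
On the other hand,
\[
\mathcal Q=\iint y^2|w|^{r-2}\le\int_0^T\|y\|_r^2\|w\|_r^{r-2}\lesssim\iint|\nabla y|^2.
\]
Hence $\mathcal Q\lesssim1+\mathcal Q^{k/d}+\mathcal Q^{1/m}$. Both powers are less than $1$, so $\mathcal Q$ is bounded independently of $K$. We conclude by letting $K\to\infty$.
\end{proof}

\section{The energy identity}\label{S5}

\begin{prop}\label{energy}
Let (I--III) hold, let $\Lambda\in Z'$ and let $u$ satisfy \eqref{gen}. Then $u\in C([0,T];H^1)\cap C^1([0,T];H^0)$, and
\[
\big[e(u)-J(u)\big]_s^t+\int_s^t\langle\Lambda,u'\rangle=0\qquad\text{for }0\le s\le t\le T.
\]
\end{prop}

\begin{proof}
The terms $f_1(\cdot,u)$ and $g(\cdot,u)$ define an element of $L^\infty(0,T;H^0)\subset Z'$. If $m\ge m_*$, then also $\gamma f_0(u)\in Z'$, by Proposition \ref{moser} and the lower bound on $\alpha$. Thus we can write
\[
u''+Au=\phi+\Psi,\qquad\Psi\in Z'.
\]
Here $\phi=\gamma f_0(u)=\gamma f_0(w)$ if $m<m_*$, while for $m\ge m_*$ we put $\phi=0$ and include that term in $\Psi$.

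For each nonlinear term included in $\Psi$, the product with the velocity is integrable. By the chain rule at almost every point, its integral is the increment of the corresponding part of $J$. It is therefore enough to prove continuity and
\begin{equation}\label{goal}
\big[e(u)-\Phi\big]_s^t=\int_s^t\langle\Psi,u'\rangle,
\end{equation}
where $\Phi(t)=\int_\Omega\gamma\mathfrak F_0(u(t))$ if $m<m_*$, and $\Phi=0$ otherwise. The function $\Phi$ is continuous.

Fix $T'<T$ and let $h_j=2^{-j}(T-T')$. For any function $v$ of time, set
\[
v_j(t)=\frac1{h_j}\int_t^{t+h_j}v,\qquad t\in[0,T'].
\]
Then $u_j''+Au_j=\phi_j+\Psi_j$. Moreover $u_j'=\delta_{h_j}u/h_j\in L^\infty(0,T';X)$ and $u_j''\in L^\infty(0,T';H^0)$. So we may pair these equations with $u_j'$ and with $u_j'-u_k'$. This gives
\begin{align}
\big[e(u_j)\big]_s^t&=I_{jj}+\int_s^t\langle\Psi_j,u_j'\rangle,\label{e1}\\
\big[e(u_j-u_k)\big]_s^t&=I_{jj}-I_{jk}-I_{kj}+I_{kk}+\int_s^t\langle\Psi_j-\Psi_k,u_j'-u_k'\rangle,\label{e2}
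\end{align}
where $I_{jk}=\int_s^t\int_\Omega\phi_j\,\partial_tw_k$.

We claim that
\begin{equation}\label{young}
I_{jk}\to\Phi(t)-\Phi(s)\quad\text{as }j,k\to\infty,\text{ uniformly in }s,t\in[0,T'].
\end{equation}
Only the case $m<m_*$ needs a proof, which is the usual one for Young integrals \cite{Young}. By Corollary \ref{cor}(ii),
\[
\|w_j-w\|_{L^\ell}+\|\phi_j-\phi\|_{L^{\ell'}}\lesssim h_j^\sigma,\qquad
\|\partial_tw_j\|_{L^\ell}+\|\partial_t\phi_j\|_{L^{\ell'}}\lesssim h_j^{\sigma-1},
\]
with $2\sigma>1$. By Taylor's formula,
\[
|\delta_h\mathfrak F_0(w)-f_0(w)\delta_hw|\lesssim(1+|w|^{p-2}+|w(\cdot+h)|^{p-2})|\delta_hw|^2.
\]
H\"older's inequality then gives
\[
\int_s^t\!\int_\Omega\phi\,\partial_tw_k=\frac1{h_k}\int_s^t\delta_{h_k}\Phi+O(h_k^{2\sigma-1}).
\]
The right--hand side converges uniformly to $\Phi(t)-\Phi(s)$. If $j\ge k$, then $I_{jk}$ differs from the left--hand side by $O(h_j^\sigma h_k^{\sigma-1})=O(h_k^{2\sigma-1})$. If $j<k$, we integrate by parts:
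\[
I_{jk}-I_{jj}=\Big[\int_\Omega\phi_j(w_k-w_j)\Big]_s^t-\int_s^t\!\int_\Omega\partial_t\phi_j\,(w_k-w_j).
\]
The bracket tends to zero uniformly, since $\phi\in L^\infty L^{p'}$ and $w\in C([0,T];L^p)$. The last integral is $O(h_j^{2\sigma-1})$. This proves \eqref{young}.

On $(0,T')$ we have $\Psi_j\to\Psi$ in $Z'$ and $u_j'\to u'$ in $Z$. So the right--hand side of \eqref{e2} tends to zero uniformly in $s$ and $t$. Take for $s$ a Lebesgue point of $(u,u')$ in $H^1\times H^0$. Then $e(u_j-u_k)\to0$ uniformly in $[0,T']$.

Since also $u_j\to u$ uniformly in $H^0$, the sequence $(u_j,u_j')$ converges in $C([0,T'];H^1\times H^0)$. By weak continuity its limit is $(u,u')$ at every time. Passing to the limit in \eqref{e1} gives \eqref{goal} in $[0,T']$.

The endpoint $T$ is reached by the change of variable $t\mapsto T-t$, which preserves the class \eqref{gen}.
\end{proof}

\section{Proofs of the main results}\label{S6}

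\begin{proof}[\bf Proof of Theorem \ref{T4}]
Continuity of weak solutions and \eqref{EI} are the case $\Lambda=B(u')$ of Proposition \ref{energy}.

\smallskip
\noindent{\bf Step 1: an a priori estimate.}
Set $\mathcal N=\|u\|_{H^1}^2+\|u'\|_{H^0}^2$ for a weak solution $u$. Then \eqref{EI} reads
\begin{equation}\label{apr}
\tfrac12\mathcal N(t)+\int_0^t\langle B(u'),u'\rangle=\tfrac12\mathcal N(0)+\big[J(u)+\tfrac12\|u\|_{H^0}^2\big]_0^t.
\end{equation}
Suppose that $\mathcal N(0)\le\rho^2$, and that $\mathcal N\le(\rho+1)^2$ in $[0,t]$ with $t\le1$. Then $\|u(t)-u(0)\|_{H^0}\le(\rho+1)t$. Since $p<r$ and $q<r_\Gamma$, interpolation gives
\[
\|u(t)-u(0)\|_{L^p(\Omega)\times L^q(\Gamma_1)}\le C(\rho)t^\delta
\]
for some $\delta>0$. So the bracket in \eqref{apr} is at most $C(\rho)t^\delta$.

By continuity there is $T(\rho)>0$ such that $\mathcal N\le(\rho+1)^2$ in $[0,T(\rho)]$, as long as the solution exists. The time $T(\rho)$ depends on $f_0$ only through the constants in its growth condition. By \eqref{apr} and (I), a bound on $\mathcal N$ also bounds $u'$ in $Z$.

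\smallskip
\noindent{\bf Step 2: existence.}
Replace $f_0(u)$ by $f_0(\max\{-n,\min\{u,n\}\})$. This function is globally Lipschitz, and it has growth $p$ uniformly in $n$. Let $F_n$ and $J_n$ be the corresponding operator and potential. Let $u_n$ be the solution with data $(u_0,u_1)$ given by \cite[Theorem 3.1]{V1}.

By Step 1 all the $u_n$ exist in a common interval $[0,T]$. They are bounded in $L^\infty H^1\cap W^{1,\infty}H^0$, and $u_n'$ is bounded in $Z$. Along a subsequence,
\begin{gather*}
u_n\to u\quad\text{in }C([0,T];L^p(\Omega)\times L^q(\Gamma_1)),\\
u_n'\rightharpoonup u'\quad\text{in }Z,\qquad B(u_n')\rightharpoonup\Lambda\quad\text{in }Z'.
\end{gather*}
The first convergence gives $F_n(u_n)\to F(u)$ in $C([0,T];(H^1)')$ and $J_n(u_n(t))\to J(u(t))$ for all $t$. By the equation, $u_n''$ is bounded in $L^k(0,T;X')$ for some $k>1$. So $(u_n(t),u_n'(t))\rightharpoonup(u(t),u'(t))$ in $H^1\times H^0$ for every $t$. Thus $u$ satisfies \eqref{gen} and the initial conditions.

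We use \eqref{EI} for $u_n$, the weak lower semicontinuity of $e$, and Proposition \ref{energy} for $u$. They give
\[
\limsup_n\int_0^T\langle B(u_n'),u_n'\rangle\le-\big[e(u)-J(u)\big]_0^T=\int_0^T\langle\Lambda,u'\rangle.
\]
By monotonicity, $\int_0^T\langle\Lambda-B(v),u'-v\rangle\ge0$ for all $v\in Z$. Take $v=u'+\eta\psi$ with $\psi\in Z$, divide by $\eta$ and let $\eta\to0^+$. This is Minty's argument, and it yields $\Lambda=B(u')$. So $u$ is a weak solution.

\smallskip
\noindent{\bf Step 3: continuation.}
Weak solutions on adjacent intervals can be joined, so Zorn's lemma gives a maximal one.

Let $u$ be maximal with $T_{\max}<\infty$, and suppose that $\mathcal N(t_k)\le\rho^2$ along a sequence $t_k\to T_{\max}$. Apply Step 1 from a time $t_k$ with $T_{\max}-t_k<T(\rho)$. It shows that $\mathcal N$ is bounded in $[0,T_{\max})$ and that $u'\in Z$ on this interval. So $u$ is a weak solution in $[0,T_{\max}]$, and Step 2 extends it further. This is a contradiction.

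\smallskip
\noindent{\bf Step 4: Strichartz estimates and uniqueness.}
Let (III)(a) hold and $m\le m_*$. By \eqref{apr}, the norms in \eqref{loc} are controlled by $\sup\mathcal N$. The Strichartz estimates are then Corollary \ref{cor}(i). Any cutoff supported in $O$ is allowed, since we may take $\chi=1$ on its support.

Under the further condition on $p$, let $u$ and $v$ be weak solutions with norms at most $R$. Since $1/2=1/N+1/r$, we have
\[
\|F(u)-F(v)\|_{H^0}\le\mathcal K(t)\,\|u-v\|_{H^1},
\]
where
\[
\mathcal K=C(R)\big(1+\|\chi u\|_{N(p-2)}^{p-2}+\|\chi v\|_{N(p-2)}^{p-2}\big).
\]
By Corollary \ref{cor}(iii), $\mathcal K$ is bounded in $L^1(0,T)$ in terms of $R$. Hence $F(u)-F(v)\in L^1(0,T;H^0)$, and the linear energy identity \cite[Lemma 2.2]{V1} applies to $u-v$. Since $B$ is monotone, it gives
\[
\big[e(u-v)\big]_0^t\le\int_0^t\mathcal K\,\|u-v\|_{H^1}\|u'-v'\|_{H^0}.
\]
Add the identity $\frac12[\|u-v\|_{H^0}^2]_0^t=\int_0^t(u-v,u'-v')_{H^0}$. Gronwall's lemma then gives the Lipschitz estimate, and in particular uniqueness.
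\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1}--\ref{T3}]
Fix $R_0$ and $T_1>0$. Let $\Omega$ be the ball of radius $R_0+T_1+2$ centered at the origin, and take
\[
\Gamma_1=\emptyset,\qquad\alpha=1,\qquad P(x,v)=|v|^{m-2}v,\qquad f_1=0.
\]
Choose $\gamma\in C_c^\infty(\Omega)$ equal to $1$ for $|x|\le R_0+T_1+1$. Then (I), (II) and (III)(a) hold.

The space $C_c^\infty(\Omega)$ is dense in $X=H^1_0(\Omega)\cap L^{\overline m}(\Omega)$, and $f_0(0)=0$. So, for $T\le T_1$, problems \eqref{C} and \eqref{D} have the same weak solutions supported in the cone $\{|x|\le R_0+t\}$.

The approximations $u_n$ of Step 2 have a Lipschitz source vanishing at $0$, and $P(x,v)v\ge0$. By the standard local energy inequality they propagate with speed at most one. Hence, if the data are supported in $\{|x|\le R_0\}$, the $u_n$ and their limit are supported in the cone. The same holds when a solution is continued from a later time.

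Since $T_1$ is arbitrary, all the assertions follow from the proof of Theorem \ref{T4}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} L. Bociu and I. Lasiecka, \emph{Local Hadamard well-posedness for nonlinear wave equations with supercritical sources and damping}, J. Differential Equations 249 (2010), 654--683.
\bibitem{BR} L. Bociu and P. Radu, \emph{Existence of weak solutions to the Cauchy problem of a semilinear wave equation with supercritical interior source and damping}, arXiv:0811.2151.
\bibitem{GT} V. Georgiev and G. Todorova, \emph{Existence of a solution of the wave equation with nonlinear damping and source terms}, J. Differential Equations 109 (1994), 295--308.
\bibitem{GV} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the non linear Klein--Gordon equation}, Math. Z. 189 (1985), 487--505.
\bibitem{Gold} G. R. Goldstein, \emph{Derivation and physical interpretation of general boundary conditions}, Adv. Differential Equations 11 (2006), 457--480.
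\bibitem{Guo} Y. Guo, \emph{Global well-posedness for nonlinear wave equations with supercritical source and damping terms}, arXiv:1810.12476.
\bibitem{KeelTao} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.
\bibitem{LS} J.-L. Lions and W. A. Strauss, \emph{Some non-linear evolution equations}, Bull. Soc. Math. France 93 (1965), 43--96.
\bibitem{LMZ1} C. Liu, F. Meng and C. Zhang, \emph{Well-posedness and global attractor for wave equation with nonlinear damping and super-cubic nonlinearity}, preprint, 2023.
\bibitem{LMZ2} C. Liu, F. Meng and C. Zhang, \emph{Well-posedness and global attractor for wave equation with displacement dependent damping and super-cubic nonlinearity}, arXiv:2505.07255.
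\bibitem{OA} OpenAI, preprint proving the Euclidean local smoothing conjecture in all dimensions, October 2026.
\bibitem{Radu} P. Radu, \emph{Weak solutions to the Cauchy problem of a semilinear wave equation with damping and source terms}, Adv. Differential Equations 10 (2005), 1261--1300.
\bibitem{STV} J. Serrin, G. Todorova and E. Vitillaro, \emph{Existence for a nonlinear wave equation with damping and source terms}, Differential Integral Equations 16 (2003), 13--50.
\bibitem{Sogge} C. D. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. 104 (1991), 349--376.
\bibitem{Tat} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002), 419--442.
\bibitem{V1} E. Vitillaro, \emph{On the wave equation with hyperbolic dynamical boundary conditions, interior and boundary damping and source}, Arch. Ration. Mech. Anal. 223 (2017), 1183--1237; arXiv:1506.00910.
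\bibitem{V2} E. Vitillaro, \emph{On the wave equation with hyperbolic dynamical boundary conditions, interior and boundary damping and supercritical sources}, arXiv:1601.07075.
\bibitem{Wang} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.
\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.
\end{thebibliography}
\end{document}
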